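# Links with splitting number one: a short proof by Euler classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby proved that one can decide whether a hyperbolic, 2-string prime link is split by one crossing change, assuming linking number zero if there are two components. One can also list all such crossing changes, and there are at most exponentially many. His proof rests on a normal form theory for sutured manifold hierarchies. We prove the same theorem with that theory replaced by one Euler class inequality.

## 1. Introduction

A *crossing circle* for a link $L\subset S^3$ is the boundary of a disc meeting $L$ transversely twice. A *crossing change* is $\pm1$ surgery on a crossing circle. Two crossing changes are *equivalent* if their coefficients agree and their circles are isotopic in $S^3-L$.

Let $u(L)$, $s(L)$ and $ts(L)$ be the least numbers of crossing changes that make $L$ trivial, split and totally split. Define $s_d(L)$ and $ts_d(L)$ likewise, allowing only changes between distinct components. The link is *2-string prime* if every sphere meeting it transversely in four points compresses in its complement.

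**Theorem 1** (Lackenby [L3, Theorems 1.1 and 1.2]). *Let $L$ be a hyperbolic, 2-string prime link with at least two components, and with linking number zero if it has exactly two. Let $L$ be given by a diagram or as a subcomplex of a triangulation of $S^3$.*

*(a) An algorithm lists, up to equivalence, all crossing changes that split $L$. It decides which of $u(L)$, $s(L)$, $s_d(L)$, $ts(L)$, $ts_d(L)$ equal $1$.*

*(b) For a universal computable constant $k$, there are at most $k^t$ such crossing changes, where $t$ is the number of tetrahedra. There are also at most $k^{24c(L)}$, where $c(L)$ is the crossing number.*

**Previous work.** To my knowledge, Lackenby's is the only proof. He passes to a double branched cover, where the crossing change becomes a reducible non-integral surgery on a knot $K$. By Gabai's work, $K$ is the core of a solid torus at the end of some sutured hierarchy. The difficulty is that this hierarchy depends on the unknown knot. It is overcome in the 63-page paper [L2], which builds on [L1] and puts the whole hierarchy into a normal form.

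**What is new.** We show that the choice of surfaces does not matter.

> *$K$ can be isotoped off every homologically nontrivial taut decomposing surface with which it has algebraic intersection number zero.*

The precise statement is Proposition 4(b). To find $K$, one guesses its homology class from a finite set, cuts along any taut surface orthogonal to that class, and repeats. No normal form, handle structure or parallelity bundle is needed.

We use no result of [L1, L2, L3]. Sections 3 and 4 replace the appeal to [L1, L2]. Sections 5 and 6 follow the branched cover strategy of [L3]. They are shorter because they use only the homeomorphism type of the exterior of $K$, with its two slopes. Part (b) alone also uses Juhász's sutured Floer homology.

Lemma 2 combines the idea of Thurston's Euler class inequality [Th] with that of Lackenby's intersection bound [L1]. Proposition 4(a) is a version of the latter. Euler classes of hierarchies also appear in [J2, C]. Proposition 4(b) is close in spirit to Agol and Zhang's invariance of guts [AZ].

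## 2. Sutured manifolds

Three-manifolds are compact and oriented, with no closed components. A *sutured manifold* $V$ has its boundary divided into $R_+$ and $R_-$ by curves $s$, the sutures. No component of $R_\pm$ will be a sphere. We call $V$ *taut* if it is irreducible and $R_\pm$ are incompressible and norm-minimising in $H_2(V,s)$. Examples are a ball with one suture (a *product ball*) and a solid torus with a nonempty set of essential non-meridional sutures.

Surfaces are properly embedded and co-oriented, with boundary transverse to $s$. Isotopies preserve this transversality. A disc is *trivial* if it misses $s$, and a *product disc* if it meets $s$ twice. A product disc is *essential* if its boundary is essential in $\partial V$.

The decomposition $V_S$ is $V$ cut along $S$. The copy of $S$ whose co-orientation points outwards joins $R_+$, and the other copy joins $R_-$. Call $S$ *good* if:

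1. no component is a sphere, a trivial disc or a separating closed surface;
2. the curves of $\partial S$ lying in any one component of $R_\pm$ are nonseparating there, parallel and coherently oriented.

A *taut cut* is a good surface $S$ with $V_S$ taut. We use three foundational facts of Gabai's theory.

**(F1)** Suppose $S$ has no sphere or trivial disc component, and no curve of $\partial S$ bounds a disc in $R_\pm$. If $V_S$ is taut, then $V$ is taut and $S$ is incompressible [G, Lemma 0.4], [Sc1, Theorem 3.6]. Consequently any union of components of a taut cut is a taut cut.

**(F2)** If $V$ is taut, every nonzero class in $H_2(V,\partial V)$ is represented by a taut cut [G, Lemma 0.7]. (Take Gabai's groomed surface, discard separating closed components, and perturb any boundary curve running along a suture so that it crosses the suture.)

**(F3)** A product disc in a taut manifold is a taut cut. There is no infinite sequence of taut cuts that uses an essential product disc whenever one exists, and otherwise a connected surface with $[\partial S]\ne0$ in $H_1(\partial V)$. This is the termination theorem for hierarchies [Sc1, §4, Theorems 4.17 and 4.19].

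We add two elementary remarks.

**(R1)** If $S$ is good, each closed component of $R_\pm(V_S)$ is a closed component of $R_\pm(V)$ or a copy of one of $S$. Indeed, by condition 2, every piece of a component of $R_\pm$ that meets $\partial S$ abuts a suture of $V_S$.

**(R2)** Let $g(V)$ be the total genus of $\partial V$. The map $\partial\colon H_2(V,\partial V)\to H_1(\partial V)$ has rank $g(V)$. So if $g(V)\ge2$ and $\kappa\in H_1(V)$, some class $z$ has $\kappa\cdot z=0$ and $\partial z\neq0$.

Call $V$ *terminal* if it consists of product balls and at most one solid torus $U$, where $U$ has sutures and each runs at least twice along $U$. A *hierarchy* is a sequence of decompositions along good surfaces that ends in a terminal manifold. By (F1), all manifolds in it are taut. Its *core* is the core of $U$, or is empty if there is no $U$. By (F2) and (F3), every taut manifold has a hierarchy with empty core.

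## 3. The Euler class inequality

A *field* on $V$ is a nowhere zero vector field $v$ that points out along $R_+$ and in along $R_-$. Along $s$ it is tangent to $\partial V$ and crosses from $R_-$ to $R_+$. Let $\xi=TV/\mathbb Rv$, an oriented plane bundle.

For a surface $G$, choose a vector field $\nu$ along $\partial G$ that is tangent to $\partial V$, positively transverse to $G$, and tangent to $s$ at $\partial G\cap s$. It gives a nowhere zero section of $\xi|_{\partial G}$. Let $e_v(G)$ be the Euler number of $\xi|_G$ relative to this section, and put
$$I(G)=\tfrac12|\partial G\cap s|-\chi(G),\qquad \delta_v(G)=I(G)+e_v(G).$$
These integers are isotopy invariants and add over components. Also $e_v(-G)=-e_v(G)$. We need three further properties.

**(E1)** *For fields $v,w$, the difference $\delta_v(G)-\delta_w(G)$ depends only on $[G]\in H_2(V,\partial V)$.*

The boundary condition is convex, so we may assume $v=w$ on $\partial V$. The two plane bundles then differ by a class in $H^2(V,\partial V)$, and the difference is its value on $[G]$.

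**(E2)** *A field $v'$ on $V_S$ induces a field $v$ on $V$ with $\delta_v(S)=0$. If $G$ is transverse to $S$, and $G'\subset V_S$ is $G$ cut along $S$, then $\delta_v(G)=\delta_{v'}(G')$.*

On both copies of $S$, the field $v'$ follows the co-orientation. So it closes up to a field $v$ positively transverse to $S$. Then $\xi|_S=TS$, and $-\nu$ becomes the component of $v$ tangent to $S$. The Poincaré–Hopf formula gives $e_v(S)=\chi(S)-\frac12|\partial S\cap s|$.

Cutting $G$ does not change $e$, since the sections on the two copies of $G\cap S$ agree. It does not change $I$, since each arc of $G\cap S$ raises $\chi$ by one and creates two intersections with the sutures.

**(E3)** *If $G$ is the frontier of a region $W\subset V$ and is co-oriented out of $W$, then*
$$e_v(G)=\chi(W\cap R_-)-\chi(W\cap R_+),\tag{1}$$
$$\delta_v(G)=2\chi(W\cap R_-)-2\chi(W).\tag{2}$$
*For the inward co-orientation, exchange $R_+$ and $R_-$.*

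Extend $\nu$ over $s\cap W$ by turning it to the outward normal of $\partial V$. Under the identifications $\xi|_{R_\pm}=\pm TR_\pm$, this section points out of $W\cap R_\pm$ along the whole boundary. The Euler number of $\xi$ on $\partial W$ is zero, which gives (1). Then (2) follows from
$$2\chi(W)=\chi(\partial W)=\chi(G)+\chi(W\cap R_+)+\chi(W\cap R_-)-\tfrac12|\partial G\cap s|.$$

A terminal manifold has a field, since $\chi(R_+)=\chi(R_-)$ on each component. Given a hierarchy of $V$, repeated use of (E2) produces a field on $V$, which we call a *field of the hierarchy*.

A *test surface* is an incompressible surface with no sphere or trivial disc component. It has $I\ge0$. Taut cuts are test surfaces. For a knot $K\subset V$, let $i(G)$ be the least number of intersections of $G$ with a knot isotopic to $K$ in $V$. Put $i(G)=0$ if $K$ is empty.

**Lemma 2.** *Let $V$ have a hierarchy with core $K$ and field $v$. Every test surface $G$ with $K\cdot G=0$ satisfies $i(G)\le\delta_v(G)$.*

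*Proof.* We induct on the length of the hierarchy, and then on $I(G)$.

*Step 1: $V$ is terminal.* Each component of $G$ is a boundary-parallel disc, a boundary-parallel annulus, or a meridian disc of $U$. Some core of $U$ meets each meridian disc once and misses the other components. So it suffices to show that $\delta_v(G)$ is at least the number of meridian discs. We apply (2) to each case.

- A boundary-parallel disc cuts off a ball $W$. The disc meets $s$, so $W\cap R_\pm$ are nonempty unions of discs. Thus $\delta_v\ge0$.
- A boundary-parallel annulus cuts off a solid torus $W$, and $W\cap R_\pm$ are unions of discs and annuli. Thus $\delta_v\ge0$.
- Since $K\cdot G=0$, the meridian discs fall into oppositely co-oriented pairs. Each pair is the outward frontier of a ball $W$. The sutures meet the annulus $W\cap\partial U$ in arcs, at least four of which join its two ends. So $W\cap R_-$ consists of at least two discs, and the pair has $\delta_v\ge2$.

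*Step 2: boundary compression.* Suppose that boundary-compressing $G$ along a disc missing $s$ gives a test surface $G_1$. We allow the compression arc to be inessential in $G$. Then $[G_1]=[G]$ and $I(G_1)=I(G)-1$.

The region between $G$ and a push-off of $G_1$ meets $\partial V$ in a collar of $\partial G$ together with one band missing $s$. By (1), $e_v(G_1)=e_v(G)\pm1$. Hence $\delta_v(G_1)\le\delta_v(G)$.

Up to isotopy, $G$ is recovered from $G_1$ by attaching a band arbitrarily close to $\partial V$. Hence $i(G)\le i(G_1)$, and induction finishes this case.

*Step 3: cutting.* Suppose there is no such boundary compression. Let $S$ be the first surface of the hierarchy. Isotope $G$ to minimise $(|\partial G\cap\partial S|,|G\cap S|)$ lexicographically, and cut it along $S$ to get $G'\subset V_S$. It suffices to show that $G'$ is a test surface, since induction and (E2) then give
$$i(G)\le i(G')\le\delta_{v'}(G')=\delta_v(G).$$

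By the usual innermost disc argument, no circle of $G\cap S$ bounds a disc in $G$. So $G'$ is incompressible, and it has no sphere components.

Suppose $G'$ has a trivial disc component $E$. As $V_S$ is taut, $\partial E$ bounds a disc $E'$ in $R_\pm(V_S)$. Any curve of $\partial G'$ inside $E'$ also bounds a trivial disc of $G'$. So we may assume that the interior of $E'$ misses $G'$.

Consider the copies of $\partial S$ in $\partial V_S$. None lies inside $E'$, because curves of $\partial S$ that miss $s$ are essential in $V$. They do meet $E'$, since otherwise $E$ would be a trivial disc of $G$ or be bounded by a circle of $G\cap S$. So they cut $E'$ along arcs. Let $D$ be an outermost piece.

If $D\subset\partial V$, it is a bigon between $\partial G$ and $\partial S$ that misses $s$. This contradicts minimality.

If $D\subset S$, boundary-compress $G$ along $D$. The result $G_1$ meets $\partial S$ in two fewer points. By assumption $G_1$ has a trivial disc component $E_1$. As $V$ is taut, $E_1$ is parallel into $R_\pm$ across a ball. Any other component of $G_1$ in that ball would also be a trivial disc, and then $G$ would have one. So there is none, and $G$ is isotopic to $G_1-E_1$. This again contradicts minimality. ∎

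## 4. Finding knots with reducible surgeries

In this section $M$ is a connected taut sutured manifold whose boundary consists of tori, each carrying sutures. Fix $z_0\in H_2(M,\partial M)$ with $\partial z_0\neq0$. Write $\Delta$ for the distance between slopes.

Let $K\subset M$ be a knot with meridian $\mu$, and let $\sigma$ be a slope. Call $(K,\sigma)$ *special* if:

- the exterior of $K$ is irreducible and atoroidal;
- $K\cdot z_0=0$;
- $\Delta(\mu,\sigma)\ge2$, and $\sigma$-surgery on $K$ gives a reducible manifold.

A *stage* is a manifold obtained from $M$ by one or more decompositions along good surfaces, the first of which is homologically nontrivial.

Suppose $V$ is $M$ or a stage, and contains a special knot $K$. Write $V\setminus K$ for the exterior of $K$ in $V$, with the new torus assigned to $R_+$. If $V$ is taut then so is $V\setminus K$, because $K$ lies in no ball. We also have:

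**(R3)** If $V\setminus K$ is taut, each nonzero $z\in H_2(V,\partial V)$ with $K\cdot z=0$ is represented by a surface that misses $K$ and is a taut cut of $V\setminus K$.

To see this, apply (F2) to the restriction of $z$. The boundary curves on the new torus are coherently oriented and sum to zero, so there are none.

The next lemma is Gabai's argument from [G].

**Lemma 3.** *Let $(K,\sigma)$ be special, and let $V\supset K$ be a stage with $V\setminus K$ taut. Then $V$ has a hierarchy with core $K$. If $g(V)\le1$, then $V$ is already terminal, with core $K$ and with sutures of slope $\sigma$ on $U$.*

*Proof.* By (R2), (R3) and (F3), we can make taut cuts of $V\setminus K$, away from $K$, until $g(V)\le1$. So assume $g(V)\le1$.

By irreducibility, the component $U$ containing $K$ is bounded by a single torus $T$. The other components are product balls. The torus $T$ is incompressible in $U\setminus K$, and hence in $M\setminus K$ by (F1). So it is boundary-parallel in $M\setminus K$. Now $M$ is not just $U$ with a collar attached, since $U$ misses a homologically nontrivial surface. Therefore $U$ is a regular neighbourhood of $K$.

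By (R1), closed components of $R_\pm(V)$ are nonseparating in $M$. So $T$ carries sutures, and they are essential by tautness. If their slope were not $\sigma$, then $\sigma$-surgery on $K$ would make $V$ taut. By (F1) it would make $M$ taut, and so irreducible, which is false. Thus the sutures have slope $\sigma$ and run $\Delta(\mu,\sigma)\ge2$ times along $U$. ∎

**Proposition 4.** *Let $K$ be a special knot in a taut stage $V$.*

*(a) Every test surface $G$ satisfies $i(G)\le I(G)$. In particular, $K$ can be isotoped off any product disc.*

*(b) If $S$ is any taut cut of $V$ with $[S]\ne0$ and $K\cdot S=0$, then $K$ can be isotoped off $S$. This also holds for $V=M$.*

*Proof.* (a) Take the hierarchy of Lemma 3. Apply Lemma 2 to two parallel copies of $G$ with opposite co-orientations. The Euler numbers cancel, so $2i(G)\le2I(G)$.

(b) By (R3) and Lemma 3, $V$ has a hierarchy with core $K$ whose first surface $\Sigma$ is homologous to $S$. Let $v$ be its field. There is also a hierarchy with empty core whose first surface is $S$. Let $w$ be its field.

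By (E2), $\delta_v(\Sigma)=\delta_w(S)=0$. Using (E1), and Lemma 2 once for each hierarchy, we get
$$i(S)\le\delta_v(S)=\delta_v(S)-\delta_w(S)=\delta_v(\Sigma)-\delta_w(\Sigma)=-\delta_w(\Sigma)\le0.\qquad∎$$

**Theorem 5.** *Given $M$ and $z_0$, one can compute a finite list that contains every special pair up to isotopy.*

*Proof.* Given a taut cut $S$ with $[\partial S]\neq0$, to *cut using* $S$ will mean to decompose along one component $S_0$ with $[\partial S_0]\ne0$. Build a rooted tree of taut manifolds by the following rules.

1. The root is $M$. Its only child is obtained by cutting using a taut cut in the class $z_0$.
2. Any other vertex $V$ with $g(V)\le1$ is a leaf.
3. If $g(V)\ge2$ and $V$ has an essential product disc $D$, its only child is $V_D$.
4. Otherwise choose taut cuts $G_1,\dots,G_b$ representing a basis of $H_2(V,\partial V)$. Only finitely many $\kappa\in H_1(V)$ satisfy $|\kappa\cdot G_j|\le I(G_j)$ for all $j$. For each of them, use (R2) and (F2) to choose a taut cut $S_\kappa$ with $\kappa\cdot S_\kappa=0$ and $[\partial S_\kappa]\ne0$. Cutting using $S_\kappa$ gives one child for each $\kappa$.

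The tree is finite by (F3) and König's lemma. By Proposition 4, an oriented special knot in a vertex other than a leaf can be isotoped into a child, and *this child is determined by its homology class*. So every special knot can be isotoped into a leaf. By Lemma 3, it is the core of the solid torus in that leaf, and $\sigma$ is the slope of the sutures.

To compute such a tree, enumerate all finite trees of piecewise linear decompositions, together with a hierarchy ending in product balls for each claimed taut cut. Stop when one obeys the rules. We need not check the absence of product discs in rule 4, since that was used only for finiteness. The remaining conditions are homological or concern curves on surfaces, and so are decidable. (A submanifold of $M$ bounded by one sphere is automatically a ball.)

Finally, recognise the solid tori in the leaves by Haken's algorithm [Ma]. Output their cores and suture slopes. ∎

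## 5. From crossing changes to special knots

Let $L$ be as in Theorem 1, and let $L'$ be a nonempty proper sublink. Let $O$ be the exterior of $L-L'$. Let $p\colon M\to O$ be the double cover branched over $L'$ defined by linking number with $L'$ mod 2, and let $\tau$ be its involution.

Choose two meridians on each torus of $\partial O$, and take their preimages as sutures. Let $z_0$ be dual to the pullback of linking number with a component of $L-L'$.

Suppose a crossing change turns $L$ into a split link $L_\circ$. It takes place in a ball $B_0$, a thickened crossing disc. Take $L'$ to be the union of the one or two components meeting $B_0$. Then $L'\neq L$: if $L$ has two components, a change between them would make the linking number $\pm1$.

We use the Montesinos correspondence between rational tangles and Dehn fillings of the double cover. Put $N=p^{-1}(O-\operatorname{int}B_0)$ and $T_0=p^{-1}(\partial B_0)$. The old and new tangles have slopes $\mu_0,\sigma_0$ with $\Delta(\mu_0,\sigma_0)=2$. The crossing circle is a curve on $\partial B_0$ of slope $(\mu_0\pm\sigma_0)/2$.

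We have $N(\mu_0)=M$. The manifold $N(\sigma_0)$ is reducible, since a lift of a splitting sphere either is nonseparating or has boundary tori on both sides.

**Lemma 6.** *For every nonempty proper sublink $L'$, the manifold $M$ is taut. For a splitting crossing change, $N$ is irreducible.*

*Proof.* If $M$ or $N$ is reducible, the equivariant sphere theorem [MSY] gives an essential sphere whose image is an embedded sphere meeting $L$ in zero or two points. As $L$ is hyperbolic, this image bounds a ball meeting $L$ in at most an unknotted arc. The preimage of that ball consists of balls.

For $M$ this is a contradiction. For $N$ it forces the ball to contain $B_0$. But then $L_\circ$ is a connected sum of $L$ with a knot, and is not split.

Finally, $R_\pm(M)$ consist of annuli with homologically nontrivial cores. So $M$ is taut. ∎

We need two classical results. Let $X$ be irreducible with incompressible boundary consisting of tori, and let $\alpha,\beta$ be slopes on one of them with $\Delta(\alpha,\beta)\ge2$.

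**(D1)** If $X(\alpha)$ has compressible boundary, then $X(\beta)$ is irreducible [Sc2].

**(D2)** If both fillings are solid tori, then $X$ is $T^2\times I$ or a cable space [CGLS, Theorem 2.4.4]. A *cable space* is Seifert fibred over an annulus with one cone point.

**Lemma 7.** *Let $T\subset N$ be an essential torus that is equal to or disjoint from $\tau T$. Then $T$ and $T_0$ cobound a $\tau$-invariant cable space $X$, and $X(\mu_0)$ and $X(\sigma_0)$ are solid tori.*

*Proof.* If $\tau$ preserves $T$ and exchanges its sides, replace $T$ by a parallel copy. (The conclusion then shows that this case does not occur.) Now $p(T)$ is a torus missing $L$ or a sphere meeting $L$ four times. Let $Y\subset M$ be the preimage of the side containing $B_0$, and put $X=Y\cap N$. Both are connected.

By the hypotheses on $L$, either $p(T)$ compresses in $S^3-L$, or it bounds a regular neighbourhood of a component of $L$. In the second case the component lies in $L'$, since $T$ is not boundary-parallel. In both cases $T$ compresses in $M$, and it must do so in $Y=X(\mu_0)$.

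By (D1), $X(\sigma_0)$ is irreducible. The rest of $N$ is irreducible with incompressible boundary, but $N(\sigma_0)$ is reducible. So $X(\sigma_0)$ has compressible boundary, and is a solid torus. By (D1) again, $X(\mu_0)$ is irreducible, so it too is a solid torus. Now apply (D2). ∎

The *ring tangle* consists of two parallel strands and a circle around them. Remove a neighbourhood of the circle and take the double cover branched over the strands. The result is $P\times S^1$, where $P$ is a pair of pants. Its involution $\tau_0$ is the product of a reflection of $S^1$ and a reflection of $P$ exchanging two boundary circles.

**Proposition 8.** *There is a ball $B$ with $B_0\subset B\subset O$ such that:*

*(i) $B\cap L$ and $B\cap L_\circ$ are rational tangles, with slopes $\mu,\sigma$ satisfying $\Delta(\mu,\sigma)\ge2$;*

*(ii) either $W=p^{-1}(O-\operatorname{int}B)$ is hyperbolic, or $(W,\tau)\cong(P\times S^1,\tau_0)$;*

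*(iii) up to isotopy in $B-L$, the crossing circle is one of at most twelve crossing circles constructible from $\mu$ and $\sigma$.*

*In particular, if $K$ is the core of $p^{-1}(B)$, then $(K,\sigma)$ is special.*

*Proof.* The JSJ tori of $N$ can be chosen $\tau$-invariant [MS]. By Lemma 7 there is at most one, and it cuts off a cable space. Let $W_0$ be the other piece, or $N$ itself if there is no JSJ torus. Then $W_0$ is hyperbolic or Seifert fibred. If it is hyperbolic, put $W=W_0$.

Suppose $W_0$ is Seifert fibred. An involution of a Seifert manifold with boundary preserves some Seifert fibration [To]. On the boundary torus of $W_0$ facing $T_0$, the involution acts as $-1$ on homology. So it induces an involution of the base that has a fixed arc, and it reflects the fibres over this arc.

In the quotient of the base, join this mirror arc by a generic embedded arc to the image of a component of $\partial M$. Over the joining arc lies a disc in $O-B_0$ that meets $L'$ twice. Its boundary is essential on $\partial O$, so is a longitude of a component $L_1$ of $L-L'$. A regular neighbourhood of the resulting spanning disc for $L_1$ is a ring tangle. Let $W\cong P\times S^1$ be its preimage.

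The frontier of $W$ has components of $\partial N$ on both sides, so it is incompressible in the irreducible manifold $N$. Either it is parallel to $T_0$, or Lemma 7 applies to it.

In all cases, then, $X=\overline{N-W}$ is empty, a collar of $T_0$, or a cable space as in Lemma 7. In the first two cases take $B=B_0$; the crossing circle has slope $(\mu\pm\sigma)/2$.

In the third case put $B=p(X)\cup B_0$. Let $f_0$ and $f$ be the fibre slopes on $T_0$ and on the other torus of $\partial X$. Both fillings of $X$ are solid tori, so both tangles in $B$ are rational, and
$$\Delta(\mu_0,f_0)=\Delta(\sigma_0,f_0)=1.$$
With suitable orientations, $\sigma_0=\mu_0\pm2f_0$. The surgery is thus along a regular fibre, and amounts to two Dehn twists along $f$. So $\sigma=\mu\pm2af$, where $a=\Delta(\mu,f)\ge2$ is the order of the cone point. This gives $\Delta(\mu,\sigma)=2a^2$, proving (i). It also shows that $f$ is proportional to $\mu+\sigma$ or $\mu-\sigma$.

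Choose the fibration of $X$ to be $\tau$-invariant. The induced involution of the base annulus is a reflection with two fixed arcs, and one of them misses the cone point. The annulus over that arc projects to a band with two sides on $L$. Its other sides are an arc of slope $f_0$ on $\partial B_0$ and an arc of slope $f$ on $\partial B$.

As $\Delta(\mu_0,f_0)=1$, the first arc is isotopic to the core of the tangle in $B_0$. Sliding along the band therefore carries $B_0$ to a small neighbourhood of the second arc, and $f_0$ to the slope encircling that arc in $\partial B$.

There are two choices of $f$ and two arcs of each slope. For each, the crossing circle has one of the three slopes $f_0$, $\mu_0\pm f_0$. This gives twelve circles. When $\Delta(\mu,\sigma)=2$, the same recipe includes the two circles of the case $B=B_0$.

Finally, $W$ is irreducible and atoroidal, and $W(\sigma)=N(\sigma_0)$ is reducible. Also $K\cdot z_0=0$, because $B\subset O$ is a ball. ∎

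## 6. Proof of Theorem 1(a)

We use these standard algorithms.

- One can decide whether a link is split, totally split or trivial [Ma].
- One can decide whether a manifold with nonempty toral boundary is hyperbolic. One can list the finitely many isometries between two such manifolds, as the isomorphisms of their canonical decompositions [Ma, PW, We].

For each proper sublink $L'$ with one or two components, apply Theorem 5 to $M$. For each listed pair $(K,\sigma)$, with exterior $W$ and meridian $\mu$, form the following *models*. A model is a manifold with an involution and two slopes.

**Hyperbolic models.** If $W$ is hyperbolic, take $(W,\eta,\mu,\sigma)$ for each isometric involution $\eta$ that preserves the torus around $K$, acts as $-1$ on its homology, and acts freely on $\partial M$.

**Ring models.** Let $d=\Delta(\mu,\sigma)$. Let $b$ be the invariant boundary circle of $P$, and let $h$ be the fibre. Take $(P\times S^1,\tau_0,\,db+rh,\,h)$ for each $r$ coprime to $d$ with $0\le r<2d$.

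Every quadruple $(W,\tau,\mu,\sigma)$ from Proposition 8 is isomorphic to a model. In the hyperbolic case, this follows from the orbifold theorem [BLP] and Mostow–Prasad rigidity. In the ring case $\sigma=h$, since all other fillings are irreducible. Twisting along two vertical annuli exchanged by $\tau_0$ changes $r$ by $2d$, so we can arrange $0\le r<2d$.

For each model, take the quotient and glue in the rational tangle given by the first slope. Draw in it the circles of Proposition 8(iii). Let $E$ be the exterior of the resulting branch link. If $E$ is hyperbolic, list all isometries from $E$ to the exterior of $L$ that take meridians of the branch link to meridians. Transport the circles by these isometries, and give each both coefficients $\pm1$.

This is a finite list of crossing changes of $L$. Every splitting crossing change is equivalent to one of them. Indeed, for the correct model, some homeomorphism from $E$ to the exterior of $L$ respects these meridians and carries one of the circles to the given crossing circle. By the theorems of Mostow–Prasad and Waldhausen, it is isotopic to an isometry.

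Perform each listed change and keep those giving split links. Test which results are totally split or trivial. Record which changes involve distinct components; this is determined by the linking numbers of the circle mod 2. Since $L$ is not split, and trivial and totally split links are split, this answers all five questions. ∎

## 7. Proof of Theorem 1(b)

In the tree of Theorem 5, we cut only along connected surfaces with boundary. By (R1), no vertex $V$ has a closed component of $R_\pm$. So its sutured Floer homology $SFH(V)$ is defined [J1]. It splits over $\mathrm{Spin}^c(V)$, an affine space over $H_1(V)$. Let $r_V(\mathfrak s)$ be the rank of the summand for $\mathfrak s$. We use two results of Juhász.

**(SF1)** If $V'$ is a child of $V$, there is a map $\phi\colon\mathrm{Spin}^c(V')\to\mathrm{Spin}^c(V)$, affine over $H_1(V')\to H_1(V)$, with
$$\sum_{\phi(\mathfrak s')=\mathfrak s}r_{V'}(\mathfrak s')\le r_V(\mathfrak s).$$
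This is [J3, Proposition 5.4]. Its "strongly balanced" hypothesis is removed as usual by attaching product 1-handles [J2, §3].

**(SF2)** If $V$ is terminal with nonempty core $K$, then $r_V$ is nonzero on two structures that differ by $[K]$ [J3, Proposition 9.1].

**Lemma 9.** *Up to isotopy, $M$ contains at most $(\operatorname{rank}SFH(M))^2$ special pairs.*

*Proof.* Let $n_V(\kappa)$ count the special pairs with $K\subset V$ oriented and of class $\kappa\in H_1(V)$, up to isotopy in $V$. Put
$$q_V(\kappa)=\sum_{\mathfrak s}r_V(\mathfrak s)\,r_V(\mathfrak s+\kappa).$$
We claim that $n_V\le q_V$. At a leaf, this follows from Lemma 3 and (SF2). At any other vertex, all special knots of class $\kappa$ can be isotoped into the same child $V'$. By induction and (SF1),
$$n_V(\kappa)\le\sum_{\kappa'\mapsto\kappa}n_{V'}(\kappa')\le\sum_{\kappa'\mapsto\kappa}q_{V'}(\kappa')\le q_V(\kappa).$$
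Now sum over $\kappa$ at the root. ∎

**Lemma 10.** *For the manifolds of Section 5, $\operatorname{rank}SFH(M)\le2^{O(t)}$.*

*Proof.* The manifold $M$ has a triangulation with $O(t)$ tetrahedra and simplicial sutures. The associated handle decomposition gives a sutured Heegaard diagram. Its surface has a triangulation with $O(t)$ edges, each crossing the $\alpha$ and $\beta$ curves a bounded number of times.

We make the diagram admissible by the finger moves of [J1, §3]. First puncture the surface at each interior vertex, and surround each puncture by a new $\alpha$ and a new $\beta$ circle. Each such step doubles the rank [J1, §9]. Next take two parallel copies of each edge. By finger moves, make all $\alpha$ crossings precede all $\beta$ crossings on one copy, and follow them on the other.

The $\alpha$ boundary of a nonzero periodic domain is homologically nontrivial. So it has intersection number $m\neq0$ with some edge. The domain then has multiplicities $m$ and $-m$ on the two copies of that edge. Thus the diagram is admissible. It has $O(t)$ intersection points, and hence at most $2^{O(t)}$ generators. ∎

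By Section 6, a splitting crossing change is determined up to equivalence by the following choices.

1. *The sublink $L'$.* There are $O(t^2)$ choices.
2. *A special pair.* There are at most $2^{O(t)}$ choices, by Lemmas 9 and 10.
3. *A model up to isomorphism.* There are at most four relevant choices. In the ring case, $(W,\mu)$ determines $\pm r$ modulo $d$. In the hyperbolic case, let $A$ be the group of isometries of $W$ that act as translations of the cusp torus around $K$. The involutions $\eta$ lie in at most $|A/2A|\le4$ classes under conjugation by $A$.
4. *An isometry onto the exterior of $L$.* There are $O(t)$ choices, because that exterior has volume $O(t)$ and volumes of hyperbolic 3-orbifolds have a universal positive lower bound.
5. *A circle and a sign.* There are at most $24$ choices.

All implied constants are universal and effective, so the product is at most $k^t$ for a computable $k$. A diagram with $c$ crossings gives a triangulation with $O(c)$ tetrahedra. Enlarging $k$ therefore gives the bound $k^{24c(L)}$ as well. ∎

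## References

- [AZ] I. Agol, Y. Zhang, *Guts in sutured decompositions and the Thurston norm*, arXiv:2203.12095.
- [BLP] M. Boileau, B. Leeb, J. Porti, *Geometrization of 3-dimensional orbifolds*, Ann. of Math. 162 (2005).
- [C] A. V. Cigna, *Sutured manifold hierarchies and the Thurston norm*, arXiv:2604.19611.
- [CGLS] M. Culler, C. Gordon, J. Luecke, P. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987).
- [G] D. Gabai, *Foliations and the topology of 3-manifolds II*, J. Differential Geom. 26 (1987).
- [J1] A. Juhász, *Holomorphic discs and sutured manifolds*, Algebr. Geom. Topol. 6 (2006).
- [J2] A. Juhász, *Floer homology and surface decompositions*, Geom. Topol. 12 (2008).
- [J3] A. Juhász, *The sutured Floer homology polytope*, Geom. Topol. 14 (2010).
- [L1] M. Lackenby, *Surfaces, surgery and unknotting operations*, Math. Ann. 308 (1997), 615–632.
- [L2] M. Lackenby, *Exceptional surgery curves in triangulated 3-manifolds*, Pacific J. Math. 210 (2003), 101–163.
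- [L3] M. Lackenby, *Links with splitting number one*, arXiv:1808.05495.
- [Ma] S. Matveev, *Algorithmic topology and classification of 3-manifolds*, Springer, 2007.
- [MS] W. Meeks, P. Scott, *Finite group actions on 3-manifolds*, Invent. Math. 86 (1986).
- [MSY] W. Meeks, L. Simon, S.-T. Yau, *Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature*, Ann. of Math. 116 (1982).
- [PW] C. Petronio, J. Weeks, *Partially flat ideal triangulations of cusped hyperbolic 3-manifolds*, Osaka J. Math. 37 (2000).
- [Sc1] M. Scharlemann, *Sutured manifolds and generalized Thurston norms*, J. Differential Geom. 29 (1989).
- [Sc2] M. Scharlemann, *Producing reducible 3-manifolds by surgery on a knot*, Topology 29 (1990).
- [Th] W. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59 (1986), no. 339.
- [To] J. Tollefson, *Involutions of Seifert fiber spaces*, Pacific J. Math. 74 (1978).
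- [We] J. Weeks, *Convex hulls and isometries of cusped hyperbolic 3-manifolds*, Topology Appl. 52 (1993).
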